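\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Om}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
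\newcommand{\Tt}{\tilde{\mathcal{T}}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\ev}{ev}

\title{The classification of mapping torus categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Kartal associated to a dg category $\A$ and an auto-equivalence $\phi$ a category $M_\phi$, which models the wrapped Fukaya category of an open symplectic mapping torus. Under his standing assumptions on $\A$, he showed that $M_\phi$ detects whether $\phi$ is trivial, provided that $HH^1(\A)=HH^2(\A)=0$. We remove this proviso, and we determine exactly when two mapping torus categories are Morita equivalent: either the monodromies are conjugate up to $SL_2(\Z)$, or the two categories are one double mapping torus, fibered in two ways. This proves Kartal's conjecture on the order of $\phi$. We also disprove his conjecture on pairs of commuting auto-equivalences, and prove a corrected form of it.
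\end{abstract}
\maketitle
\tableofcontents
\parskip0.6em
\parindent0em

\section{Introduction}

\subsection{Symplectic motivation}
Let $\phi$ be a compactly supported exact symplectomorphism of a Weinstein domain $X$. Its open symplectic mapping torus $T_\phi$ is the flat $X$-bundle over the once-punctured torus with monodromy $\phi$ in one direction and trivial monodromy in the other. The contact boundary of $T_\phi$ does not depend on $\phi$, so the construction gives many fillings of one contact manifold. In order to tell them apart, Kartal \cite{K1} built a category $M_\phi$ out of the action of $\phi$ on the wrapped Fukaya category $\cW(X)$, and in \cite{K2} he identified it with $\cW(T_\phi)$. The question is how much of $\phi$ this category remembers.

Topology suggests an answer. If a manifold fibers over hyperbolic surfaces in two ways, then the fundamental group of one fiber has either trivial or finite index image in that of the other base; see \cite{Jo,Ri}. Thus the two fibrations are either essentially the same or transverse. We prove a categorical version of this alternative.

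\subsection{The categories and the statement of the main theorems}
Let $\A$ be a dg category over $\C$, and let $\Aut(\A)$ be its group of Morita auto-equivalences up to isomorphism. Let $\Tt_0$ be the infinite chain of projective lines, with its translation $\mathfrak{tr}$. The mapping torus category of $\phi$ is the smash product
\[
M_\phi=\big(D^b(Coh_p(\Tt_0))\otimes\A\big)\#\Z,
\]
where $Coh_p$ denotes coherent sheaves with proper support and $\Z$ acts by $\mathfrak{tr}\otimes\phi$. Using $\Gm$-equivariant sheaves, \cite[Section 1.5]{K1} also defines a category $M_{\phi,\psi}$ for a commuting pair $\phi,\psi$, so that $M_{\phi,1}\simeq M_\phi$. We recall it in Section \ref{sec:torus}, and write $M_{\phi,\psi}(\A)$ when the fiber needs to be named. The standing assumptions of \cite{K1} are:
\begin{enumerate}[label=\textbf{C.\arabic*}]
\item\label{C1} $\A$ is smooth.
\item\label{C2} Every morphism complex of $\A$ has cohomology that is bounded below and finite dimensional in each degree.
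\item\label{C3} $HH^{i}(\A)=0$ for $i<0$, and $HH^0(\A)=\C$.
\end{enumerate}
The main result there, \cite[Theorem 1.4]{K1}, states that if in addition $HH^1(\A)=HH^2(\A)=0$, then $M_\phi\simeq M_{1}$ implies $\phi\simeq 1$. Our first theorem shows that the additional hypothesis is not needed.

\begin{thm}\label{thm:main}
Let $\A$ satisfy \ref{C1}--\ref{C3}. If $M_{\phi,\psi}$ is Morita equivalent to $M_{1,1}$, then $\phi\simeq\psi\simeq 1$. In particular, $M_\phi$ is Morita equivalent to $M_1$ only if $\phi\simeq1$. The same holds if \ref{C1} is weakened to $\dim HH^1(\A)<\infty$.
\end{thm}

It follows from a complete classification, which does not use smoothness and allows the fibers to differ.

\begin{thm}\label{thm:class}
Let $\A$ and $\A'$ satisfy \ref{C2} and \ref{C3}, and let $(\phi,\psi)$ and $(\phi',\psi')$ be commuting pairs in $\Aut(\A)$ and $\Aut(\A')$. Then $M_{\phi,\psi}(\A)$ and $M_{\phi',\psi'}(\A')$ are Morita equivalent if and only if one of the following holds.
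\begin{enumerate}[label=(\Roman*)]
\item\label{I} There are a Morita equivalence $H:\A\to\A'$ and $\left[\begin{smallmatrix}k&l\\m&n\end{smallmatrix}\right]\in SL_2(\Z)$ such that
\[
H^{-1}\phi'H\simeq\phi^k\psi^l,\qquad H^{-1}\psi'H\simeq\phi^m\psi^n .
\]
\item\label{II} There are a dg category $\B$ with an action of $\Z^4=\langle\sigma_1,\sigma_2,\sigma_1',\sigma_2'\rangle$ and Morita equivalences
\[
\A\simeq M_{\sigma_1',\sigma_2'}(\B),\qquad \A'\simeq M_{\sigma_1,\sigma_2}(\B),
\]
under which $(\phi,\psi)$ is induced by $(\sigma_1,\sigma_2)$ and $(\phi',\psi')$ is induced by $(\sigma_1',\sigma_2')$.
\end{enumerate}
\end{thm}

Alternative \ref{II} requires $\A$ to be a mapping torus category itself, and this is easy to rule out.

\begin{cor}\label{cor:conj}
Let $\A$ satisfy \ref{C2}, \ref{C3} and at least one of the following conditions: $\dim HH^1(\A)\leq1$; every class in $HH^2(\A)$ is nilpotent; $\A$ is proper.
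\begin{enumerate}[label=(\alph*)]
\item $M_\phi\simeq M_{\phi'}$ if and only if the subgroups $\langle\phi\rangle$ and $\langle\phi'\rangle$ of $\Aut(\A)$ are conjugate. In particular, $M_\phi$ determines the order of $\phi$.
\item $M_{\phi,\psi}\simeq M_{\phi',\psi'}$ if and only if conjugation by some element of $\Aut(\A)$ takes $\langle\phi,\psi\rangle$ onto $\langle\phi',\psi'\rangle$ and takes $\phi\wedge\psi\in\bigwedge^2_\Z\langle\phi,\psi\rangle$ to $\phi'\wedge\psi'$.
\end{enumerate}
\end{cor}

Two conjectures are stated in \cite[Section 1.5]{K1}. The first says that $M_\phi$ determines the order of $\phi$ when $HH^1(\A)=HH^2(\A)=0$. Part (a) proves it, and shows that either vanishing condition suffices. The second says that $M_{\phi,\psi}\simeq M_{\phi',\psi'}$ exactly when $\langle\phi,\psi\rangle=\langle\phi',\psi'\rangle$. This is false, even up to conjugation, because of the class $\phi\wedge\psi$ (Example \ref{ex:wedge}). Part (b) is the correct statement.

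Apart from \cite{K1}, the closest earlier result we know of concerns $\A=\C$. Then $\phi$ and $\psi$ are shifts, $M_{\phi,\psi}$ is the Fukaya category of a graded punctured torus, and Opper \cite{Op} has shown that such a category determines the graded surface.

\subsection{Sketch of the proof}
Like \cite{K1}, we start from the two classes in $HH^1(M_{\phi,\psi})$ that come from the base. Kartal follows their flows on a formal deformation of $M_\phi$. We use them to reconstruct a covering, and no deformation appears.

Let $\Gamma$ be the fundamental group of the punctured torus. We write $M_{\phi,\psi}=(\F\otimes\A)\#\Gamma$, where $\F$ is the Fukaya category of the universal cover, and we show that $\F\otimes\A$ with its $\Gamma$-action determines $(\A,\phi,\psi)$ up to $SL_2(\Z)$. Local systems on the base act on $M_{\phi,\psi}$, and the unipotent ones act by iterated extensions of the identity functor. The main construction recovers $\F\otimes\A$ from this unipotent action. It is a non-abelian version of the grading by generalized eigenspaces that Seidel and Solomon \cite{SS} attach to infinitesimally equivariant objects, and it uses the usual dictionary between gradings and coverings \cite{CM}.

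Suppose now that a category is a mapping torus in two ways. It then carries two actions of unipotent local systems. If they have the same image, the two coverings agree and we obtain \ref{I}. Otherwise we show that the first covering $\F\otimes\A$ is a mapping torus over the second base. We also prove that every right admissible subcategory of a mapping torus is a mapping torus. This is analogous to the rigidity theorems for semiorthogonal decompositions of Kawatani--Okawa \cite{KO} and Pirozhkov \cite{Pi}. Applied to the copies of $\A$ inside $\F\otimes\A$, it gives \ref{II}.

\subsection{Outline}
Section \ref{sec:cover} describes $\F$. In Section \ref{sec:torus} we compare $(\F\otimes\A)\#\Gamma$ with Kartal's category and compute its Hochschild cohomology in low degrees. Section \ref{sec:unip} reconstructs the covering, and Section \ref{sec:rigid} contains the two rigidity statements. The theorems are proved in Section \ref{sec:proof}. Section \ref{sec:ex} gives examples, and Appendix \ref{sec:app} contains a lemma on free algebras.

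\subsection{Applications and limitations}
By \cite{K2}, our results apply to the categories $\cW(T_\phi)$, graded as in that paper. In particular, the conditions $SH^1(X)=SH^2(X)=0$ can be dropped from \cite[Theorem 1.1]{K2}. We also obtain an infinite family of the kind anticipated there.

\begin{cor}\label{cor:symp}
Let $X$ be the complement of a transverse hyperplane section in a smooth hypersurface of degree at least $9$ in $\C\mathbb{P}^7$, and let $\phi$ be the square of a Dehn twist. Then the Weinstein domains $T_{\phi^k}$, $k\geq0$, which are diffeomorphic and have the same contact boundary, have pairwise inequivalent wrapped Fukaya categories.
\end{cor}

Theorem \ref{thm:main} does not extend to any other finite order. For every $n\geq2$ there is a category satisfying \ref{C1}--\ref{C3} with auto-equivalences of orders $n$ and $n^2$ whose mapping tori are equivalent (Example \ref{ex:order}). The theorem also fails for arbitrary dg categories (Example \ref{ex:swindle}). We do not know whether it holds for every smooth $\A$; our proof uses both \ref{C2} and \ref{C3}.

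\subsection*{Notational remarks}
From now on, a \emph{category} is a small, pretriangulated, idempotent complete dg category over $\C$, unless it is said to be abelian. Other dg categories are replaced by their perfect modules, so equivalence means Morita equivalence. Colimits, actions and monoidal structures are homotopy coherent, in the sense of \cite{Lu} and \cite[Vol.~I, Chapter 1]{GR}. We write $\one$ for perfect complexes over $\C$, $\widehat\cC$ for all modules over $\cC$, $hom$ for morphism complexes, and $\Hom$ for their $H^0$. The Hochschild complex $CC^*(\cC)$ is the endomorphism complex of the unit of the category $\End(\cC)$ of endo-functors.

Generation means split generation, and subcategories are thick. A subcategory is right admissible if its inclusion has a right adjoint. If a functor is linear over a rigid monoidal category, then so is its right adjoint, on the small categories if it exists there and on the categories of all modules in any case \cite[Vol.~I, Chapter 1, Section 9.3]{GR}.

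An action of a discrete group $G$ is a module structure over $\one[G]=\bigoplus_G\one$. We turn left actions into right actions by inversion. The smash product is $\cC\#G=\cC\otimes_{\one[G]}\one$. It is generated by the image of a functor $\pi:\cC\to\cC\#G$, and
\begin{equation}\label{eq:smash}
hom(\pi X,\pi Y)=\bigoplus_{g\in G}hom(X,gY)\qquad(X\in\cC,\ Y\in\widehat\cC).
\end{equation}
Homotopy invariants are denoted by $(\cdot)^{hG}$.

\section{A dg model for the universal cover of the punctured torus}\label{sec:cover}

\subsection{Reminder on the modular torus}
Let $\Gamma$ be the commutator subgroup of $PSL_2(\Z)$. It is freely generated by
\[
\gamma_1(z)=\frac{z+1}{z+2},\qquad\gamma_2(z)=\frac{z-1}{2-z},
\]
and the quotient of the upper half plane by $\Gamma$ is a once-punctured torus. The ideal square $s_0$ with vertices $\infty,-1,0,1$ is a fundamental domain. We call its translates \emph{squares}. The group $\Gamma$ acts transitively on the set of cusps $P=\mathbb{P}^1(\Q)$, and the stabilizer of $\infty$ is generated by
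\[
c=\gamma_2^{-1}\gamma_1^{-1}\gamma_2\gamma_1:z\mapsto z+6 .
\]
For $p=\gamma(\infty)$, put $c_p=\gamma c\gamma^{-1}$. Let $\Lambda=\Z^2$ be the abelianization of $\Gamma$. The map $P=\Gamma/\langle c\rangle\to\Lambda$ takes the vertices of each square bijectively to a translate of $\{0,1\}^2$.

Let $\tilde P\subset\mathbb{R}$ be the preimage of $P$ in the universal cover of $\mathbb{P}^1(\mathbb{R})$, and let $\tau$ be the positive generator of the deck group. Choose lifts $v_0<v_1<v_2<v_3<v_4=\tau v_0$ of $\infty,-1,0,1,\infty$. We identify $(v_0,v_4)\cap\tilde P$ with $\Q$. Lift the action of $\Gamma$ to $\mathbb{R}$ by requiring
\begin{equation}\label{eq:lift}
\gamma_1[v_1,v_4]=[v_2,v_3],\qquad\gamma_2[v_0,v_3]=[v_1,v_2].
\end{equation}
Then $cv_4=v_0$. Hence $\tau c$ fixes $v_0$ and acts on $\Q$ by $z\mapsto z+6$.

For $\alpha\in\Aut(\Gamma)$, let $\det\alpha$ be its determinant on $\Lambda$. By Nielsen's theorems, $\mathrm{Out}(\Gamma)=GL(\Lambda)$, and $\alpha(c)$ is conjugate to $c^{\det\alpha}$; see \cite[Section 3.5]{MKS}.

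\begin{lem}\label{lem:mcg}
If $\det\alpha=1$, there is an increasing bijection $g$ of $\tilde P$ that commutes with $\tau$ and satisfies $g\gamma g^{-1}=\alpha(\gamma)$ for all $\gamma\in\Gamma$.
\end{lem}
\begin{proof}
The automorphisms with this property form a group, which contains the inner ones. So it suffices to treat the two that send $(\gamma_1,\gamma_2)$ to $(\gamma_1,\gamma_2\gamma_1)$ and to $(\gamma_1\gamma_2,\gamma_2)$. These are induced by Dehn twists, hence by orientation preserving homeomorphisms of $\mathbb{P}^1(\mathbb{R})$ that preserve $P$. Let $g$ be a lift to $\mathbb{R}$. Then $g\gamma_ig^{-1}$ and $\alpha(\gamma_i)$ differ by a power of $\tau$. By \eqref{eq:lift}, $\gamma_1$, $\gamma_2$ and their products map $[v_1,v_3]$ into itself. Thus $g\gamma_ig^{-1}$ and $\alpha(\gamma_i)$ both have fixed points, and the power of $\tau$ is trivial.
\end{proof}

\subsection{The category $\F$}
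We use the matrix factorization model for the Fukaya category of a disc, due to Dyckerhoff and Kapranov \cite{DK,Dy}; see also \cite{HKK}. Regard the ordered set $\tilde P$ as a linear category, with morphism space $\C$ from $x$ to $y$ when $x\leq y$, and adjoin finite sums. A \emph{factorization} is a sequence of objects $X_i$, $i\in\Z$, and maps $d_i:X_i\to X_{i+1}$, such that $(X_{i+2},d_{i+2})=\tau(X_i,d_i)$ and $d_{i+1}d_i$ is the canonical map $X_i\to\tau X_i$. A morphism of degree $n$ is a $\tau$-periodic family of maps $X_i\to Y_{i+n}$. The differential is the graded commutator with $d$.

For $x<y<\tau x$, let $E_{xy}$ be the factorization $\cdots\to x\to y\to\tau x\to\cdots$, with $x$ in position $0$. We call it an \emph{arc}. Its \emph{endpoints} are the images of $x$ and $y$ in $P$.

\begin{defn}
$\F$ is the category generated by the arcs. For a finite set $I\subset P$, $\F(I)$ is the subcategory generated by the arcs with both endpoints in $I$. We use the same notation for an ideal polygon with vertex set $I$.
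\end{defn}

Increasing bijections of $\tilde P$ that commute with $\tau$ act strictly on $\F$. In particular $\Gamma$ acts, and $\tau$ acts as $[2]$. One has $E_{xy}[1]\simeq E_{y,\tau x}$, and there are exact triangles
\begin{equation}\label{eq:tri}
E_{xy}\to E_{xz}\to E_{yz}\qquad(x<y<z<\tau x).
\end{equation}
We use three standard properties of $\F$.
\begin{enumerate}[label=\textbf{F.\arabic*}]
\item\label{F1} For fixed $x$, the arcs $E_{xy}$ generate $\F$. The complex $hom(E_{xy},E_{xz})$ is quasi-isomorphic to $\C$ if $y\leq z$, and is acyclic otherwise. This identifies $\F$ with perfect modules over the ordered set $(x,\tau x)\cap\tilde P$.
\item\label{F2} If $I$ and $J$ lie in disjoint closed intervals of $\mathbb{P}^1(\mathbb{R})$, then $\F(I)$ and $\F(J)$ are mutually orthogonal.
\item\label{F3} $\F$ is the colimit of the categories $\F(s)$ of the squares, glued along the categories $\F(e)\simeq\one$ of their sides.
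\end{enumerate}
Indeed, $hom(E_{xy},E_{xz})$ is zero in negative degrees and has dimension two in each positive degree. In degree zero it has dimension two if $y\leq z$, and one otherwise. All its differentials from degree zero on have rank one. With \eqref{eq:tri}, this gives \ref{F1}. For \ref{F2}, apply \ref{F1} and \eqref{eq:tri} with $x$ over a cusp between the two intervals. For \ref{F3}, cut a polygon along a diagonal and take $x$ over an end of that diagonal. The linear quiver of the polygon is then the union of those of the two pieces, glued at one vertex. Now exhaust the upper half plane by finite unions of squares.

Under \ref{F1}, the constant functor with value $\C$ defines a functor $m_x:\F\to\one$. Up to shift it depends only on the image $p\in P$ of $x$, and we also denote it by $m_p$. It sends an arc to a shift of $\C$ if $p$ is one of its endpoints, and to zero otherwise. We keep the notation $m_p$ for the induced functor $\F\otimes\cC\to\cC$.

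\begin{lem}\label{lem:ends}
Let $\cC$ be a category, and let $X,Y\in\F\otimes\cC$.
\begin{enumerate}[label=(\alph*)]
\item For an arc $E$, the functor $j_E=E\otimes(\cdot):\cC\to\F\otimes\cC$ is fully faithful, with right adjoint $j_E^R=hom(E,\cdot)\otimes1$. The object $X$ lies in its image if and only if $m_pX=0$ for every $p$ that is not an endpoint of $E$.
\item For $p\in P$ and $n\gg0$,
\[
hom(X,(c_p^n\otimes1)Y)\simeq hom(m_pX,m_pY)[-2n],\qquad hom(X,(c_p^{-n}\otimes1)Y)\simeq0 .
\]
\end{enumerate}
\end{lem}
\begin{proof}
(a) By \ref{F1}, $\F$ is proper and $E$ is exceptional, which gives the first claim. Write $E=E_{xy}$. By \ref{F1} again, $X$ has a finite filtration with graded pieces $E_{xz}\otimes X_z$ for distinct $z$. Since $m_zX$ is a shift of $X_z$, the second claim follows.

(b) We may take $p=\infty$. Both $X$ and $Y$ are generated by the $E_{v_0z}\otimes\cC$ with $z$ in a finite subset of $\Q$, and $c^nE_{v_0z}=E_{v_0,z+6n}[-2n]$. The claim follows from \ref{F1}, since $m_{v_0}$ is invariant under $\tau c$ and is a quasi-isomorphism on $hom(E_{v_0z},E_{v_0w})$ for $z\leq w$.
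\end{proof}

Finally, we make \ref{F3} explicit. Put
\[
D=E_{v_1v_3},\quad A_1=E_{v_0v_3},\quad A_2=E_{v_1v_2},\quad B_1=E_{v_1v_4},\quad B_2=E_{v_2v_3}.
\]
Then $\F(s_0)$ is the category of the quiver $A_1\to D\leftarrow A_2$, and $B_i$ is the cone of $A_i\to D$. By \eqref{eq:lift}, $\gamma_2A_1=A_2$ and $\gamma_1B_1=B_2$. The group $\Gamma$ permutes the squares simply transitively, and acts freely on the sides with two orbits. So \ref{F3} gives the following.

\begin{lem}\label{lem:univ}
Let $\B$ and $\cC$ be $\Gamma$-categories. An equivariant functor $\F\otimes\B\to\cC$ is the same as a diagram $a_1\to d\leftarrow a_2$ of functors $\B\to\cC$, together with isomorphisms $\gamma_2a_1\simeq a_2\gamma_2$ and $\gamma_1b_1\simeq b_2\gamma_1$, where $b_i$ is the cone of $a_i\to d$. The same holds if all the data are equivariant for a further group commuting with $\Gamma$.\qed
\end{lem}

\section{The mapping torus and its Hochschild cohomology}\label{sec:torus}

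\subsection{The mapping torus as a smash product with $\Gamma$}
\begin{defn}
For a $\Gamma$-category $\cC$, let $M(\cC)=(\F\otimes\cC)\#\Gamma$. We say that $\cC$ has \emph{commuting monodromy} if $c$ acts on it by a functor isomorphic to the identity.
\end{defn}

This is a Fukaya category of the punctured torus with coefficients in a local system of categories; compare \cite{Ma}. As $\Gamma$ is free, a $\Gamma$-action is just a pair of auto-equivalences $(\phi,\psi)$, the images of $\gamma_1$ and $\gamma_2$. The space $B\Lambda$ is obtained from $B\Gamma$ by attaching a $2$-cell along $c$, so an isomorphism $c\simeq1$ makes the action descend to $\Lambda$. By \eqref{eq:smash},
\begin{equation}\label{eq:homM}
hom\big(\pi(E\otimes X),\pi(E'\otimes Y)\big)=\bigoplus_{\gamma\in\Gamma}hom(E,\gamma E')\otimes hom(X,\gamma Y).
\end{equation}

Let $\cV$ be the derived category of $\Gm$-equivariant coherent sheaves on $\Tt_0$ with proper support. The group $\Lambda$ acts on it by $\mathfrak{tr}$ and by the twist with a generating character $\chi$. Kartal's category is $M_{\phi,\psi}(\A)=(\cV\otimes\A)\#\Lambda$. Changing $\chi$ to $\chi^{-1}$ replaces $\psi$ by $\psi^{-1}$, which affects none of our statements.

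\begin{prop}\label{prop:compare}
There is a $\Lambda$-equivariant equivalence $\F\#[\Gamma,\Gamma]\simeq\cV$. Hence $M(\A)\simeq M_{\phi,\psi}(\A)$ when $\gamma_1,\gamma_2$ act on $\A$ by a commuting pair $\phi,\psi$.
\end{prop}
\begin{proof}
Let $C_0\cong\mathbb{P}^1$ be a component of $\Tt_0$, with nodes $0$ and $\infty=\mathfrak{tr}(0)$. Send $A_1\to D\leftarrow A_2$ to the inclusions of invariant ideal sheaves
\[
\Om_{C_0}(-[0])\to\Om_{C_0}\leftarrow\Om_{C_0}(-[\infty]).
\]
Choose $\chi$ so that the twist by $\chi$ takes the left hand sheaf to the right hand one. The two cones are $\Om_0$ and $\Om_\infty=\mathfrak{tr}_*\Om_0$. By Lemma \ref{lem:univ} we obtain a $\Gamma$-equivariant functor $\F\to\cV$, and so a $\Lambda$-equivariant functor $\F\#[\Gamma,\Gamma]\to\cV$.

By \ref{F3}, the source is the colimit of a $\Z^2$-grid of copies of $\F(s_0)$. Gluing in the direction of $\gamma_2$ gives the category of an infinite zigzag quiver. By Beilinson's theorem, our functor identifies it with the equivariant derived category of a component of $\Tt_0$. Gluing in the direction of $\gamma_1$ then forms the colimit of these categories along the pushforwards from the nodes. This colimit is $\cV$, because $D^b(Coh(\cdot))$ takes pushouts along closed embeddings to pushouts of categories \cite[Vol.~II, Chapter 8, Appendix A]{GR}. The equivariant form of that statement follows by taking $\Gm$-invariants of ind-coherent sheaves. We apply it to finite subchains and pass to their union.
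\end{proof}

Recall from \cite[Section 2.1]{K1} that $\Tt_0$ is the zero fiber of a function $q$ on a smooth surface, to which $\mathfrak{tr}$ and the $\Gm$-action extend so as to preserve $q$. If $i$ denotes the inclusion, there is therefore a $\Lambda$-equivariant triangle of endo-functors of $\cV$
\begin{equation}\label{eq:beta}
i^*i_*\to1\xrightarrow{\beta}[2].
\end{equation}
The functor $i^*i_*$ takes values in perfect complexes. Put $\delta=i^*i_*\Om_{C_0}$. It is a non-zero perfect complex with proper support, so
\begin{equation}\label{eq:delta}
\bigoplus_{\lambda\in\Lambda}H^*hom(\delta,\lambda Z)\text{ is finite dimensional for every }Z\in\cV .
\end{equation}

\begin{lem}\label{lem:cons}
\begin{enumerate}[label=(\alph*)]
\item A $G$-equivariant functor $J$ is an equivalence if $J\#G$ is. A $\Gamma$-equivariant functor $J$ is an equivalence if $M(J)$ is.
\item If $\B\subset\cC$ is a $\Gamma$-invariant subcategory, then $M(\B)$ is a subcategory of $M(\cC)$. For any arc $E$, we have $Y\in\B$ if and only if $\pi(E\otimes Y)\in M(\B)$.
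\item Suppose that $\cC$ has commuting monodromy. Then $M(\cC)$ satisfies \ref{C2} if and only if $\cC$ does.
\end{enumerate}
\end{lem}
\begin{proof}
(a) By \eqref{eq:smash} or \eqref{eq:homM}, $J$ is fully faithful. If a module $Y$ is right orthogonal to the image of $J$, then $\pi Y$, respectively $\pi(E\otimes Y)$, is right orthogonal to the image of the induced functor. It is therefore zero, and so is $Y$.

(b) The first claim follows from \eqref{eq:homM}. For the second, note that $M(\cC)\to M(\cC/\B)$ kills $M(\B)$, while by \eqref{eq:homM} it kills $\pi(E\otimes Y)$ only if $Y\in\B$.

(c) The morphism complexes of $\cC$ are summands of those of $M(\cC)$. Conversely, assume that $\cC$ satisfies \ref{C2}. It suffices to consider \eqref{eq:homM} for sides $E,E'$ of $s_0$. By \ref{F2}, $\gamma$ contributes only if $E$ and $\gamma E'$ have a common endpoint $p$. Such $\gamma$ fill out finitely many cosets $\langle c_p\rangle\gamma_0$. By Lemma \ref{lem:ends}(b), the term indexed by $c_p^n\gamma_0$ vanishes for $n\ll0$, and for $n\gg0$ it is a fixed morphism complex of $\cC$ shifted by $[-2n]$.
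\end{proof}

\subsection{Hochschild cohomology in low degrees}
An equivariant endo-functor of $\cC$ acts fiberwise on $M(\cC)$. This defines a monoidal functor
\[
\iota:\End(\cC)^{h\Gamma}\to\End(M(\cC)).
\]
For smooth $\cC$ and $\psi=1$, the Hochschild cohomology in part (b) below is computed in \cite[Section 5]{K1}.

\begin{prop}\label{prop:HH}
Let $\cC$ be a $\Gamma$-category.
\begin{enumerate}[label=(\alph*)]
\item The functor $\End(\cC)\to\End(\F\otimes\cC)$ is fully faithful. The functor $\iota$ is split injective on morphism complexes, and $\iota Q\simeq\iota Q'$ implies $Q\simeq Q'$.
\item Suppose that $\cC$ has commuting monodromy and satisfies \ref{C2} and \ref{C3}. Then $CC^*(M(\cC))\simeq CC^*(\cC)^{h\Gamma}\oplus K$, where $H^i(K)=0$ for $i\leq1$. In particular, $M(\cC)$ satisfies \ref{C3}.
\end{enumerate}
\end{prop}
\begin{proof}
Put $\cN=\F\otimes\cC$, and write $j_z=j_{E_{v_0z}}$ for $z\in\Q$. By \ref{F1}, for any functors $F_1,F_2$ out of $\cN$,
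\begin{equation}\label{eq:end}
hom(F_1,F_2)\simeq\operatorname*{holim}_{z\leq w}hom(F_1j_z,F_2j_w).
\end{equation}
The limit is taken over the twisted arrow category of $\Q$, which is contractible. For $F_1=1\otimes Q$ and $F_2=1\otimes Q'$ the diagram is constant with value $hom(Q,Q')$. This proves the first claim.

For equivariant $Q$ and $Q'$, the universal property of the smash product and \eqref{eq:smash} give
\begin{equation}\label{eq:sectors}
hom(\iota Q,\iota Q')\simeq hom\Big(1\otimes Q,\ \bigoplus_{\gamma\in\Gamma}\gamma\circ(1\otimes Q')\Big)^{h\Gamma}.
\end{equation}
On the right we use functors $\cN\to\widehat\cN$, and $\Gamma$ permutes the summands by conjugation. The summand $\gamma=1$ splits off, and its inclusion is $\iota$.

Fix an arc $E$. For $\gamma\neq1$, the exceptional objects $E$ and $\gamma E$ are not isomorphic up to shift, because their endpoints differ. So every composite $E\to\gamma E[i]\to E$ vanishes. Hence, for $E'=E$, the projection to $\gamma=1$ in \eqref{eq:homM} respects composition on cohomology. Evaluating on the objects $\pi(E\otimes Y)$, we see that the $\gamma=1$ component of an isomorphism $\iota Q\to\iota Q'$ is an isomorphism. This proves (a).

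(b) By Lemma \ref{lem:cons}(c), the map $\bigoplus_\gamma\gamma\to\prod_\gamma\gamma$ of functors $\cN\to\widehat\cN$ is an isomorphism. Homotopy limits preserve complexes concentrated in degrees $\geq2$. By \eqref{eq:sectors} it is thus enough to show that $hom(1_\cN,\gamma)$ lies in degrees $\geq2$ for each $\gamma\neq1$.

If $\gamma=c^n$ with $n>0$, each term of \eqref{eq:end} is $CC^*(\cC)[-2n]$, and the claim follows. Conjugation gives the claim for all $c_p^n$ with $n>0$.

For the remaining $\gamma$ we show that $hom(1_\cN,\gamma)$ is acyclic. By \ref{F3}, it suffices to have
\begin{equation}\label{eq:orth}
hom(\F(s),\gamma\F(s))\simeq0\quad\text{for every square }s.
\end{equation}
Since \ref{F3} can be transported by the symmetries of Lemma \ref{lem:mcg}, it also suffices to have \eqref{eq:orth} for $\alpha(\gamma)$, for a single $\alpha$ of determinant $1$. If $\gamma$ has non-zero image in $\Lambda$, choose $\alpha$ so that the image of $\alpha(\gamma)$ lies outside $\{-1,0,1\}^2$. Then $s$ and $\alpha(\gamma)s$ never have a common vertex, and \ref{F2} applies.

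Suppose that $\gamma$ has zero image in $\Lambda$. Again \ref{F2} applies unless $s$ and $\gamma s$ have a common vertex $p$. The vertices of $s$ have distinct images in $\Lambda$, so any common vertex is fixed by $\gamma$. Hence $\gamma=c_p^{-n}$ with $n>0$, and $p$ is the only common vertex. We may take $p=\infty$. Then all finite vertices of $\gamma s$ are smaller than those of $s$, and \eqref{eq:orth} follows from \ref{F1}.
\end{proof}

Since $\Gamma$ is free, there are exact sequences
\begin{equation}\label{eq:ses}
0\to H^1(\Gamma,HH^{i-1}(\cC))\to H^i\big(CC^*(\cC)^{h\Gamma}\big)\to HH^i(\cC)^\Gamma\to0 .
\end{equation}

\begin{lem}\label{lem:H1}
Let $V$ be a complex representation of $\Lambda$. If $V\neq0$, then $H^1(\Gamma,V)\neq0$. If $V^\Gamma\neq0$, then $\dim H^1(\Gamma,V)\geq2$.
\end{lem}
\begin{proof}
Put $t_i=\gamma_i-1$ and $V_0=t_1V+t_2V$. The space $H^1(\Gamma,V)$ is the cokernel of $(t_1,t_2):V\to V^2$. It surjects onto $(V/V_0)^2$, and it surjects onto $V_0$ by $(v,w)\mapsto t_2v-t_1w$. So if its dimension $h$ is at most $1$, then $V=V_0$ and $\dim V\leq h$. This means that $V$ is zero, or that $h=1$ and $V$ is a non-trivial character.
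\end{proof}

\begin{cor}\label{cor:large}
Let $\B\neq0$ have commuting monodromy. Then $\dim HH^1(M(\B))\geq2$, the group $HH^2(M(\B))$ contains a class that is not nilpotent, and $M(\B)$ is not proper.
\end{cor}
\begin{proof}
The first claim follows from Proposition \ref{prop:HH}(a), \eqref{eq:ses} and Lemma \ref{lem:H1} with $V=HH^0(\B)$. The class $\beta$ of \eqref{eq:beta} descends to $M(\B)\simeq(\cV\otimes\B)\#\Lambda$. No power of $\beta$ vanishes on $\Om_{C_0}$, because the cone of $\beta^n$ is perfect and $\Om_{C_0}$ is not. Hence no power vanishes on $\pi(\Om_{C_0}\otimes Y)$ for $Y\neq0$. This gives the other two claims.
\end{proof}

\section{Unipotent local systems and the reconstruction of the cover}\label{sec:unip}

\subsection{The action of unipotent local systems}
Let $U$ be the pro-unipotent completion of $\Gamma$ over $\C$. The abelian category $\Rep(U)$ consists of the finite dimensional unipotent representations of $\Gamma$. In it, $\Ext^1(\C,\C)=H^1(\Gamma,\C)$ and $\Ext^{\geq2}=0$. Let $G=U(\C)$, viewed as a discrete group. It contains $\Gamma$, and it is the group of monoidal automorphisms of the forgetful functor $\omega$ on $\Rep(U)$.

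Put $\R=D^b(\Rep(U))$. This is a rigid monoidal category, generated by its unit. Through $\omega$, the category $\one$ is an $\R$-module, on which $G$ acts $\R$-linearly. So for every $\Gamma$-category $\cN$, the category $\cN\#\Gamma=\cN\otimes_{\one[\Gamma]}\one$ is an $\R$-module. We call this the \emph{standard action}. On $M(\cC)$, a representation $L$ acts by $\iota(L\otimes1_\cC)$.

Let $\cD$ be a monoidal category whose unit $e$ has no endomorphisms of negative degree and satisfies $\Hom(e,e)=\C$. Let $\cE(\cD)\subset H^0(\cD)$ consist of the iterated extensions of $e$. It is the heart of a bounded t-structure on the triangulated category generated by $e$; see \cite{AN}. It is a monoidal abelian category of finite length, and $e$ is its only simple object.

\begin{lem}\label{lem:heart}
\begin{enumerate}[label=(\alph*)]
\item The space of monoidal functors $\R\to\cD$ is equivalent to the groupoid of exact monoidal functors $\Rep(U)\to\cE(\cD)$.
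\item If such a functor is injective on $\Ext^1(\C,\C)$, then it is fully faithful on $\Rep(U)$, and its image is closed under subquotients.
\end{enumerate}
\end{lem}
\begin{proof}
(a) The category $\R$ is the quotient of the pretriangulated hull of $\Rep(U)$ by the tensor ideal of acyclic complexes. Hence monoidal functors $\R\to\cD$ are the same as monoidal dg functors $\Rep(U)\to\cD$ that take short exact sequences to triangles. These take values in the objects of $\cE(\cD)$. There are no morphisms of negative degree between those objects, so the functors are the same as ordinary monoidal functors to $\cE(\cD)$.

(b) By induction on lengths and the five lemma, the functor is bijective on $\Hom$ and injective on $\Ext^1$. In particular, a simple subobject of the image of $L$ comes from a subobject of $L$. Divide by it and use induction.
\end{proof}

\begin{cor}\label{cor:heart}
Let $\A$ have commuting monodromy and satisfy \ref{C2} and \ref{C3}. Then $\iota$ induces a monoidal equivalence $\cE(\End(\A)^{h\Gamma})\simeq\cE(\End(M(\A)))$. The standard action embeds $\Rep(U)$ fully into this abelian category, with image closed under subquotients.
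\end{cor}
\begin{proof}
By Proposition \ref{prop:HH}(b) and induction on lengths, $\iota$ is bijective on $\Hom$ and $\Ext^1$ between iterated extensions of the unit. This gives the equivalence. The map $H^1(\Gamma,\C)\to HH^1(M(\A))$ is injective by \eqref{eq:ses}, so Lemma \ref{lem:heart}(b) applies.
\end{proof}

\subsection{The cover of an $\R$-module}
For an $\R$-module $\cC$, let $\cC^{eq}=\Fun_\R(\one,\cC)$. We call its objects \emph{equivariant objects}; evaluation at $\C\in\one$ gives their underlying objects in $\cC$. The monoidal category $\cH=\Fun_\R(\one,\one)$ acts on $\cC^{eq}$ by precomposition.

The right adjoint of $\omega:\widehat\R\to\widehat\one$ is continuous, conservative and $\R$-linear, and it sends $\C$ to the algebra $\Om_U$ of functions on $U$. By the Barr--Beck theorem, $\widehat\one$ is the category of $\Om_U$-modules in $\widehat\R$. Therefore \cite[Section 4.8.4]{Lu}, for continuous functors,
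\begin{equation}\label{eq:BB}
\Fun_{\widehat\R}(\widehat\one,\widehat\cC)\simeq\{\Om_U\text{-modules in }\widehat\cC\}.
\end{equation}
In particular, $\cH$ is the category of complexes of $\Om_U$-modules with finite dimensional total cohomology. It is generated by the one dimensional modules $\C_g$, $g\in G$, and these are the invertible functors through which $G$ acts on $\one$. Thus $\cH$ is rigid.

Let $\cH_g$ be the subcategory generated by $\C_g$. Modules supported at distinct points are orthogonal, so $\cH=\bigoplus_{g\in G}\cH_g$, with $\cH_g\circ\cH_h\subset\cH_{gh}$. Taking the underlying complex of each component gives a monoidal functor $\cH\to\one[G]$. Its composite with $\one[G]\to\one$ is the forgetful functor, and the composite $\one[G]\to\cH\to\one[G]$ is the identity.

\begin{defn}
The \emph{cover} of an $\R$-module $\cC$ is the $G$-category
\[
\cov(\cC)=\cC^{eq}\otimes_\cH\one[G].
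\]
It is functorial in $\cC$. Evaluation gives a natural functor
\[
\ev_\cC:\cov(\cC)\#G=\cC^{eq}\otimes_\cH\one\to\cC .
\]
\end{defn}

\begin{prop}\label{prop:cov}
\begin{enumerate}[label=(\alph*)]
\item If $\cC$ satisfies \ref{C2}, then $\ev_\cC$ is fully faithful. In particular, $\cov(\cC)$ satisfies \ref{C2}.
\item Suppose that $\cN\#\Gamma$ satisfies \ref{C2}, and give it the standard action. Then
\[
\cov(\cN\#\Gamma)\simeq\cN\otimes_{\one[\Gamma]}\one[G]=\bigoplus_{g\in G/\Gamma}g\cN
\]
as $G$-categories, compatibly with the functors to $\cN\#\Gamma$.
\item Let $\Gamma$ act $\R$-linearly on an $\R$-module $\cC$, and let $\R$ act on $M(\cC)$ through $\cC$. Suppose that $\cC$ and $M(\cC)$ satisfy \ref{C2}, and that $\cC$ is generated by equivariant objects. Then $\ev_\cC$ is an equivalence, and $M(\cov(\cC))\simeq\cov(M(\cC))$ as $G$-categories, compatibly with evaluation.
\end{enumerate}
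\end{prop}
\begin{proof}
(a) Let $X,Y\in\cC^{eq}$, and let $\underline{hom}(X,Y)$ be the ind-object of $\cH$ that represents $V\mapsto hom(X\circ V,Y)$. Since $\cH$ is rigid, $\underline{hom}(X,\cdot)$ is a continuous $\cH$-linear right adjoint, and the adjunction survives the base change $(\cdot)\otimes_\cH\one$. Hence the morphism complex from $X$ to $Y$ in $\cC^{eq}\otimes_\cH\one$ is the colimit of the complexes underlying $\underline{hom}(X,Y)$.

By \eqref{eq:BB}, $V\mapsto X\circ V$ extends to a colimit preserving functor from all complexes of $\Om_U$-modules to $\Om_U$-modules in $\widehat\cC$. So there is a complex $K$ of $\Om_U$-modules with
\[
hom(X\circ V,Y)\simeq hom_{\Om_U}(V,K).
\]
The module $X\circ\Om_U$ is free on the object underlying $X$. Thus the underlying complex of $K$ is $hom_\cC(X,Y)$. Under this identification, a map $V\to K$ is adjoint to the map $V\otimes X\to Y$ that underlies the corresponding map $X\circ V\to Y$.

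By \ref{C2}, each truncation $K_{\leq n}$ lies in $\cH$. For $V\in\cH$ we have $hom(V,K)\simeq\operatorname{colim}_n hom(V,K_{\leq n})$, since $V$ is bounded. So $\underline{hom}(X,Y)$ is the ind-object $(K_{\leq n})_n$. The map induced by $\ev_\cC$ on morphisms is then $\operatorname{colim}_nK_{\leq n}\to K$, which is a quasi-isomorphism. The last claim follows from \eqref{eq:smash}.

(b) The unit $\cN\to(\cN\otimes_{\one[\Gamma]}\one)^{eq}$ is $\one[\Gamma]$-linear. It induces a $G$-equivariant functor $J:\cN\otimes_{\one[\Gamma]}\one[G]\to\cov(\cN\#\Gamma)$, and $\ev\circ(J\#G)$ is the identity of $\cN\#\Gamma$. By (a), $J\#G$ is an equivalence. By Lemma \ref{lem:cons}(a), so is $J$.

(c) The first claim follows from (a). The $\R$-linear, $\Gamma$-invariant functor $\F\otimes\cC\to M(\cC)$ gives an $\cH$-linear, $\Gamma$-invariant functor $\F\otimes\cC^{eq}\to M(\cC)^{eq}$. This induces a $G$-equivariant functor $J:M(\cov(\cC))\to\cov(M(\cC))$, and $\ev_{M(\cC)}\circ(J\#G)=M(\ev_\cC)$ is an equivalence. We conclude as in (b).
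\end{proof}

\section{Two rigidity statements}\label{sec:rigid}

The first statement recovers the fiber and the monodromy from the cover.

\begin{prop}\label{prop:product}
Let $\A$ and $\A'$ be non-zero $\Gamma$-categories with commuting monodromy, and let $\alpha\in\Aut(\Gamma)$. Suppose that $F:\F\otimes\A\to\F\otimes\A'$ is an equivalence with $F\gamma\simeq\alpha(\gamma)F$ for all $\gamma$. Then $\det\alpha=1$, and there is an equivalence $H:\A\to\A'$ with $H\gamma\simeq\alpha(\gamma)H$ for all $\gamma$.
\end{prop}
\begin{proof}
On both sides, $c_p$ acts as $c_p\otimes1$. Choose $X$ with $m_\infty X\neq0$. By Lemma \ref{lem:ends}(b), $hom(X,c^nX)\neq0$ for $n\gg0$, whereas $hom(FX,c_p^{-n}FX)=0$ for any $p$ and $n\gg0$. Hence $\alpha(c)$ is not conjugate to $c^{-1}$, and $\det\alpha=1$. Take $g$ as in Lemma \ref{lem:mcg}, replace $F$ by $(g^{-1}\otimes1)F$, and precompose the action on $\A'$ with $\alpha$. This reduces us to $\alpha=1$.

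By Lemma \ref{lem:ends}(b), $m_pX=0$ if and only if $hom(X,c_p^nX)=0$ for $n\gg0$. Both $F$ and its inverse preserve this condition. So by Lemma \ref{lem:ends}(a) there is, for each arc $E$, an equivalence $H_E:\A\to\A'$ with $Fj_E\simeq j_EH_E$. Passing to adjoints gives $j_E^RF\simeq H_Ej_E^R$. Hence
\[
hom(E,E')\otimes H_{E'}\simeq j_E^RFj_{E'}\simeq hom(E,E')\otimes H_E .
\]
If $E$ and $E'$ have a common endpoint, then one of $hom(E,E')$ and $hom(E',E)$ has one dimensional cohomology, and so $H_E\simeq H_{E'}$. Therefore all the $H_E$ are isomorphic to a single functor $H$. Finally,
\[
j_{\gamma E}H\gamma\simeq F\gamma j_E\simeq\gamma Fj_E\simeq j_{\gamma E}\gamma H,
\]
and $j_{\gamma E}$ is fully faithful.
\end{proof}

The second statement shows that admissible subcategories come from the fiber.

\begin{prop}\label{prop:adm}
Let $\cC$ have commuting monodromy and satisfy \ref{C2}. Every right admissible subcategory $\cP\subset M(\cC)$ equals $M(\B)$ for a unique $\Gamma$-invariant subcategory $\B\subset\cC$, and $\B$ is right admissible.
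\end{prop}
\begin{proof}
Uniqueness is Lemma \ref{lem:cons}(b). For existence, first note a consequence of \eqref{eq:smash} and Lemma \ref{lem:ends}(b): for $Z_1,Z_2\in\F\otimes\cC$ and $p\in P$,
\begin{equation}\label{eq:stalk}
\pi Z_1\in\cP\text{ and }\pi Z_2\in\cP^\perp\quad\Longrightarrow\quad hom(m_pZ_1,m_pZ_2)=0 .
\end{equation}

Give $M(\cC)$ the standard action. As $\R$ is generated by its unit, $\cP$ is an $\R$-submodule. As $\R$ is rigid, the projection onto $\cP$ and its counit are $\R$-linear. For $Z\in\F\otimes\cC$, the object $\pi Z$ is equivariant, so its decomposition triangle with respect to $\cP$ and $\cP^\perp$ lifts to $M(\cC)^{eq}$. Map this triangle to $\cov(M(\cC))$, and project it to the summand $\F\otimes\cC$ given by Proposition \ref{prop:cov}(b). We obtain a triangle
\[
Z_1\to Z\to Z_2
\]
in $\F\otimes\cC$. The objects $\pi Z_1$ and $\pi Z_2$ are summands of the two components of $\pi Z$, so they lie in $\cP$ and $\cP^\perp$ respectively.

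Take $Z=E\otimes Y$ for an arc $E$. If $p$ is not an endpoint of $E$, then $m_pZ_2\simeq m_pZ_1[1]$, and both vanish by \eqref{eq:stalk}. By Lemma \ref{lem:ends}(a), the triangle is the image under $j_E$ of a triangle $Y_1\to Y\to Y_2$. It follows that
\[
\B_E=\{Y:\pi(E\otimes Y)\in\cP\}
\]
is right admissible in $\cC$, with right orthogonal $\{Y:\pi(E\otimes Y)\in\cP^\perp\}$.

If $E$ and $E'$ have a common endpoint $p$, then \eqref{eq:stalk} gives $hom(\B_E,\B_{E'}^\perp)=0$, that is, $\B_E\subset\B_{E'}$. By symmetry they are equal. Hence $\B=\B_E$ is independent of $E$. It is invariant, since $\gamma\B_E=\B_{\gamma E}$. Now $M(\B)\subset\cP$ and $M(\B^\perp)\subset\cP^\perp$, and together they generate $M(\cC)$. So $M(\B)=\cP$.
\end{proof}

\section{Comparison of two fibrations and the proof of the main theorems}\label{sec:proof}

Let $\A$ and $\A'$ be as in Theorem \ref{thm:class}. We use primes for a second copy of $\Gamma$, $\Lambda$, $U$, $G$, $\R$ and $M$, attached to $\A'$. Fix an equivalence
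\[
\cM:=M(\A)\simeq M'(\A').
\]
By Corollary \ref{cor:heart}, the abelian category $\cE=\cE(\End(\cM))$ contains both $\Rep(U)$ and $\Rep(U')$. Their intersection is closed under sums, subquotients, tensor products and duals. By Tannaka duality \cite{DM},
\[
\Rep(U)\cap\Rep(U')=\Rep(U/S)
\]
for a closed normal subgroup $S\subset U$. The two alternatives of Theorem \ref{thm:class} correspond to $S=1$ and $S\neq1$.

Let $\Omega_n$ be the quotient of $\C\Gamma$ by the $n$-th power of its augmentation ideal, and let $\Omega=\varprojlim\Omega_n$. This is the algebra of natural endomorphisms of $\omega$.

\subsection{The case $S=1$}
\begin{prop}\label{prop:I}
If $S=1$, then \ref{I} holds.
\end{prop}
\begin{proof}
We have an exact monoidal full embedding $\theta:\Rep(U)\to\Rep(U')$. It is injective on $\Ext^1(\C,\C)=\C^2$, hence bijective, and $\Ext^{\geq2}$ vanishes on both sides. So $\theta$ induces an equivalence $\R\simeq\R'$. By Lemma \ref{lem:heart}(a), it identifies the two standard actions on $\cM$.

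The symmetry of $\Rep(U)$ and the one transported from $\Rep(U')$ differ by a natural automorphism of the tensor product. Such an automorphism is an element of $\Omega\hat\otimes\Omega$ that commutes with the diagonal copy of $U$. By Lemma \ref{lem:central} it is a scalar, and evaluation on $\C\otimes\C$ shows that the scalar is $1$. Thus $\theta$ is symmetric, and $\omega'\theta$ is a fiber functor. The monoidal isomorphisms $\omega\to\omega'\theta$ form a $U$-torsor \cite[Theorem 3.2]{DM}. Its coordinate ring is non-zero and has countable dimension, so it has a $\C$-point.

We have now identified $(\R,\omega)$ with $(\R',\omega')$, compatibly with the actions on $\cM$. This identifies $G$ with $G'$, and the two covers of $\cM$ with each other. By Proposition \ref{prop:cov}(b),
\[
\bigoplus_{g\in G/\Gamma}g(\F\otimes\A)\simeq\bigoplus_{g\in G/\Gamma'}g(\F\otimes\A')
\]
as $G$-categories. Every summand has $HH^0=\C$ by Proposition \ref{prop:HH}(a), so it has no non-trivial orthogonal decomposition. The equivalence therefore takes $\F\otimes\A$ onto some $g(\F\otimes\A')$. Comparing stabilizers gives $g^{-1}\Gamma g=\Gamma'$. Composing with $g^{-1}$, we obtain an equivalence $\F\otimes\A\to\F\otimes\A'$ that is equivariant for an isomorphism $\Gamma\to\Gamma'$. Proposition \ref{prop:product} now gives \ref{I}.
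\end{proof}

\subsection{The case $S\neq1$}
By Corollary \ref{cor:heart} for $\A'$ and Lemma \ref{lem:heart}(a), the standard action of $\R$ on $\cM=M(\A)$ lifts to a monoidal functor $\R\to\End(\A')^{h\Gamma'}$. In other words, $\A'$ is an $\R$-module, $\Gamma'$ acts on it $\R$-linearly, and $\R$ acts on $\cM=M'(\A')$ through $\A'$. Let
\[
r:\Rep(U)\to\cE(\End(\A'))
\]
be the underlying exact monoidal functor.

\begin{lem}\label{lem:linear}
If $S\neq1$, the action of $\Gamma'$ on the $\R$-module $\A'$ descends to $\Lambda'$.
\end{lem}
\begin{proof}
The commutator $c'\in\Gamma'$ acts by an $\R$-linear functor whose underlying functor is isomorphic to the identity. By Lemma \ref{lem:heart}(a), the $\R$-linear structures on the identity functor are given by the monoidal automorphisms of $r$. So it suffices to show that every natural endomorphism $z$ of $r$ is a scalar.

We first claim that, for $L\in\Rep(U)$,
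\begin{equation}\label{eq:socle}
\text{every morphism }1_{\A'}\to r(L)\text{ factors through }r(L^S).
\end{equation}
Identify $\cE$ with $\cE(\End(\A')^{h\Gamma'})$. The space $V=\Hom(1_{\A'},r(L))$ is a representation of $\Gamma'$. A composition series of $L$ shows that it is finite dimensional and unipotent. Evaluation is a morphism $V\otimes1_{\A'}\to L$ in $\cE$. The forgetful functor to $\cE(\End(\A'))$ is exact and faithful, and it takes this morphism to the inclusion of the socle of $r(L)$. Hence $V\otimes1_{\A'}$ is a subobject of $L$ in $\cE$, and so belongs to $\Rep(U)$. It belongs to $\Rep(U')$ by construction. Thus it is contained in $L^S$, which proves \eqref{eq:socle}.

Regard $\Omega_n$ as a representation by left multiplication, and let $\Omega_n^{ad}$ be the same space with the conjugation action. By duality, $z_{\Omega_n}$ corresponds to a morphism
\[
\zeta_n:1_{\A'}\to r(\End_\C(\Omega_n)).
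\]
The commutant of the right multiplications in $\End_\C(\Omega_n)$ is $\Omega_n^{ad}$. Since $z$ is natural and $r$ is exact, $\zeta_n$ factors through $r(\Omega_n^{ad})$. Naturality also shows that $\zeta_m$ projects to $\zeta_n$ for $m\geq n$. By \eqref{eq:socle}, $\zeta_m$ factors through $r((\Omega_m^{ad})^S)$.

These spaces are finite dimensional. So for $m\gg n$, the image of $(\Omega_m^{ad})^S$ in $\Omega_n$ equals the image of the $S$-invariants of $\Omega$, which is $\C\cdot1$ by Lemma \ref{lem:central}. Hence $z_{\Omega_n}$ is a scalar, independent of $n$. Every object of $\Rep(U)$ is a quotient of a sum of copies of some $\Omega_n$, so $z$ is this scalar.
\end{proof}

\begin{prop}\label{prop:II}
If $S\neq1$, then \ref{II} holds.
\end{prop}
\begin{proof}
\emph{Step 1: $\A'$ is generated by equivariant objects.}
By Lemma \ref{lem:linear} and Proposition \ref{prop:compare}, $\cM\simeq(\cV\otimes\A')\#\Lambda'$ as $\R$-modules. Consider the $\R$-linear functor $\A'\to\cM$ given by $Y\mapsto\pi(\delta\otimes Y)$. Its right adjoint $\Phi$ satisfies
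\[
\Phi(\pi(Z\otimes Y))=\bigoplus_{\lambda\in\Lambda'}hom(\delta,\lambda Z)\otimes\lambda Y .
\]
By \eqref{eq:delta}, $\Phi$ takes $\cM$ into $\A'$. Its image generates $\A'$, because $Y$ is a summand of $\Phi(\pi(\delta\otimes Y))$. It is $\R$-linear, so it preserves equivariant objects. Finally, $\cM=(\F\otimes\A)\#\Gamma$ is generated by equivariant objects, namely those coming from $\F\otimes\A$.

\emph{Step 2: a $\Gamma$-cover of $\A'$.}
The category $\cov(\A')$ carries an action of $G\times\Lambda'$. By Step 1 and Proposition \ref{prop:cov}, it satisfies \ref{C2}, and
\[
\cov(\A')\#G\simeq\A',\qquad M'(\cov(\A'))\simeq\cov(\cM)\simeq\bigoplus_{g\in G/\Gamma}g(\F\otimes\A).
\]
Apply Proposition \ref{prop:adm} to the summand $\F\otimes\A$. We get a $\Lambda'$-invariant subcategory $\cC\subset\cov(\A')$, which is $\Gamma$-invariant by uniqueness, and a $\Gamma$-equivariant equivalence
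\begin{equation}\label{eq:C}
M'(\cC)\simeq\F\otimes\A .
\end{equation}
After applying $M'$, the $\Lambda'$-equivariant functor $\cC\#\Gamma\to\cov(\A')\#G\simeq\A'$ becomes the equivalence $(\F\otimes\A)\#\Gamma\simeq\cM$. By Lemma \ref{lem:cons}(a), $\cC\#\Gamma\simeq\A'$.

\emph{Step 3: $\cC$ is a tensor product with $\F$.}
All functors and transformations constructed in this step are $\Lambda'$-equivariant. For each arc $E$, the subcategory $E\otimes\A$ of \eqref{eq:C} is right admissible. By Proposition \ref{prop:adm}, it equals $M'(\B_E)$ for a unique invariant right admissible subcategory $\B_E\subset\cC$. Uniqueness gives $\gamma\B_E=\B_{\gamma E}$ for $\gamma\in\Gamma$.

We use the arcs $D,A_i,B_i$ of Section \ref{sec:cover}. Put $\B=\B_D$, and identify $M'(\B)$ with $\A$ through $j_D$. Let $d:\B\to\cC$ be the inclusion, let $a_i$ be its composite with the projection onto $\B_{A_i}$, and let $b_i$ be the cone of the counit $a_i\to d$. Since $M'$ preserves adjunctions and cones, it takes the triangle $a_i\to d\to b_i$ to $j_{A_i}\to j_D\to j_{B_i}$. By Lemma \ref{lem:cons}(a) and (b), $a_i$ and $b_i$ are equivalences from $\B$ onto $\B_{A_i}$ and $\B_{B_i}$. We can therefore let $\gamma_1,\gamma_2\in\Gamma$ act on $\B$ by
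\[
\sigma_1=b_2^{-1}\gamma_1b_1,\qquad\sigma_2=a_2^{-1}\gamma_2a_1 .
\]
Lemma \ref{lem:univ} gives a $(\Gamma\times\Lambda')$-equivariant functor $J:\F\otimes\B\to\cC$.

Applying $M'$ to these definitions gives $M'(\sigma_1)\simeq\phi$ and $M'(\sigma_2)\simeq\psi$. Under these identifications, the data defining $M'(J)$ are those of the identity functor of $\F\otimes\A$. So $J$ is an equivalence by Lemma \ref{lem:cons}(a). With Step 2, we have
\[
M'(\B)\simeq\A\text{ as $\Gamma$-categories},\qquad M(\B)\simeq\A'\text{ as $\Gamma'$-categories}.
\]

\emph{Step 4: the action on $\B$ descends to $\Lambda\times\Lambda'$.}
By Proposition \ref{prop:HH}(a), $H^0(CC^*(\B)^{h\Gamma'})$ embeds in $HH^0(\A)=\C$. Then \eqref{eq:ses} forces $H^1(\Gamma',HH^{-1}(\B))=0$, and $HH^{-1}(\B)=0$ by Lemma \ref{lem:H1}.

The element $c$ acts on $M'(\B)\simeq\A$ by a functor isomorphic to the identity. By Proposition \ref{prop:HH}(a), there is a $\Gamma'$-equivariant isomorphism $1_\B\simeq c$. The obstruction to extending it over the $2$-cell of $B\Lambda'$ lies in $HH^{-1}(\B)=0$. So $1_\B\simeq c$ holds $\Lambda'$-equivariantly, and the action descends. This is \ref{II}.
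\end{proof}

\subsection{Proofs of the main results}
\begin{proof}[Proof of Theorem \ref{thm:class}]
Necessity follows from Propositions \ref{prop:I} and \ref{prop:II}. If \ref{I} holds, there is $\alpha\in\Aut(\Gamma)$ of determinant $1$ with $H\gamma_i\simeq\alpha(\gamma_i)H$ for $i=1,2$. Since $\Gamma$ is free, these two isomorphisms make $H$ equivariant for $\alpha$. With $g$ as in Lemma \ref{lem:mcg}, the functor $g\otimes H$ descends to an equivalence $M(\A)\simeq M(\A')$. If \ref{II} holds, both categories are equivalent to $(\F\otimes\F\otimes\B)\#(\Gamma\times\Gamma')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\A$ is smooth, its diagonal bimodule is perfect, so \ref{C2} implies $\dim HH^1(\A)<\infty$. We use only this finiteness, and argue by induction on $\dim HH^1(\A)$.

Apply Theorem \ref{thm:class} with $\A'=\A$ and $\phi'=\psi'=1$. In case \ref{I}, we get $\phi\simeq\psi\simeq1$ at once. In case \ref{II}, $\sigma_1'$ and $\sigma_2'$ induce the identity on $M(\B)$. By Proposition \ref{prop:HH}(a), they are $\Gamma$-equivariantly isomorphic to $1_\B$. As $\Gamma'$ is free, its action on the $\Gamma$-category $\B$ is trivial. Hence
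\begin{equation}\label{eq:split}
\A\simeq M_{1,1}(\one)\otimes\B,\qquad\phi\simeq1\otimes\sigma_1,\qquad\psi\simeq1\otimes\sigma_2,
\end{equation}
and
\[
M_{\sigma_1,\sigma_2}(\B)\simeq\A'=\A\simeq M_{1,1}(\B).
\]
The category $\B$ is non-zero, and it satisfies \ref{C2} by Lemma \ref{lem:cons}(c). By Proposition \ref{prop:HH}(a), $HH^i(\B)\oplus HH^{i-1}(\B)^2$ is a summand of $HH^i(\A)$ for all $i$. So $\B$ satisfies \ref{C3}, and $\dim HH^1(\B)\leq\dim HH^1(\A)-2$. By induction $\sigma_1\simeq\sigma_2\simeq1$, and \eqref{eq:split} finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
By Corollary \ref{cor:large}, alternative \ref{II} cannot occur. For (b), it remains to show that two generating pairs of an abelian group $N$ are in the same $SL_2(\Z)$-orbit if and only if they have the same wedge product. Necessity is clear.

For sufficiency, write $N=\Z/m\oplus\Z/n$ with $m\mid n$ and $m,n\geq0$, so that $\bigwedge^2N=\Z/m$. The group $SL_2(\Z)$ acts transitively on generating pairs of $\Z/n$. So any generating pair of $N$ can be moved to one of the form $((u,0),(v,1))$. Its wedge product is $u$, which generates $\Z/m$. Adding a multiple of the first element to the second, we can make $v=0$. Thus $u$ determines the orbit.

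Part (a) is the case $\psi=\psi'=1$.
\end{proof}

\section{Examples and iterated monodromy}\label{sec:ex}

\begin{exmp}\label{ex:wedge}
Let $\A$ be the derived category of the quiver with one sink and four sources, each joined to the sink by one arrow. It is smooth and proper, and $HH^*(\A)=\C$ because the quiver is a tree. So it satisfies every hypothesis of \cite[Theorem 1.4]{K1}. The Serre functor $\mathbb{S}$ and the shift are central in $\Aut(\A)$. They generate a copy of $\Z^2$, since the quiver is not Dynkin and so its Coxeter transformation has infinite order. By Corollary \ref{cor:conj}(b),
\[
M_{\mathbb{S},[1]}\not\simeq M_{[1],\mathbb{S}},
\]
although the two pairs generate the same subgroup. Coherent group actions can be made strict on a quasi-equivalent dg category, so this is a counterexample in the strict setting of \cite{K1} as well. Conjugation is also needed in Corollary \ref{cor:conj}: two different transpositions of the sources generate different subgroups, but have equivalent mapping tori.
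\end{exmp}

\begin{exmp}\label{ex:order}
Fix $n\geq2$. We show that, under \ref{C1}--\ref{C3} alone, $M_\phi$ does not distinguish order $n$ from order $n^2$. The source of the example is the Weil pairing, which also obstructs group actions on derived categories of elliptic curves \cite{BO}.

Let $f:C\to\bar C$ be the isogeny from $C=\C/(\Z+i\Z)$ to $\bar C=\C/(\frac1n\Z+i\Z)$. Let $\bar L$ be the flat line bundle on $\bar C$ with holonomy $e^{2\pi i/n^2}$ along $1/n$ and trivial holonomy along $i$. It has order $n^2$. On $\B=D^b(Coh(C))$, let $\sigma$ be translation by $1/n$, and let $\sigma'=f^*\bar L\otimes(\cdot)$. Since $\sigma$ generates the deck group of $f$, these define an action of $\Z/n\times\Z$.

The bundle $f^*\bar L$ corresponds to one of the points $\pm i/n$ of $C\cong\mathrm{Pic}^0(C)$. The Fourier--Mukai transform conjugates $\sigma'$ to translation by $\pm i/n$, and multiplication by $\pm i$ conjugates this to $\sigma$. Hence
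\[
\A:=M_{\sigma'}(\B)\simeq M_\sigma(\B).
\]
This category is smooth by \cite[Section 4.2]{K1}. It satisfies \ref{C2} and \ref{C3} by Lemma \ref{lem:cons}(c) and Proposition \ref{prop:HH}(b). Let $\phi\in\Aut(\A)$ be induced by $\sigma$ in the first description, and let $\phi'$ be induced by $\sigma'$ in the second. Then $M_\phi\simeq M_{\phi'}$, by alternative \ref{II}.

We compute the orders with Proposition \ref{prop:HH}(a). We have $\phi^n\simeq1$ by construction, and $\phi^k\simeq1$ implies $\sigma^k\simeq1$. So $\phi$ has order $n$. On the other hand, $(\phi')^k\simeq1$ if and only if $(\sigma')^k$ is $\sigma$-equivariantly isomorphic to the identity. Evaluating on $\Om_C$ shows that this happens exactly when $\bar L^k$ is trivial. So $\phi'$ has order $n^2$.
\end{exmp}

\begin{exmp}\label{ex:swindle}
Let $W=M_1(\one)$ and $W'=M_{[1]}(\one)$, and let $\A$ be the orthogonal sum of countably many copies of $W\oplus W'$. It satisfies \ref{C2}, but $HH^0(\A)$ is infinite dimensional. Let $\phi$ be the shift on one copy of $W$ and the identity on the other summands. Then $\phi\not\simeq1$. However, $M_\phi$ and $M_1$ are both sums of countably many copies of $(W\otimes W)\oplus(W\otimes W')$.
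\end{exmp}

\begin{proof}[Proof of Corollary \ref{cor:symp}]
We use the following facts from \cite{K2}. The category $\A=\cW(X)$ has a generator $X_0$, it satisfies \ref{C1}--\ref{C3}, and $HH^1(\A)=0$. The map $\phi$ is smoothly isotopic to the identity, and it acts on the Lagrangian sphere by a non-zero shift. Finally, $\cW(T_{\phi^k})\simeq M_{\phi^k}$. By Corollary \ref{cor:conj}(a), we need to show that the groups $\langle\phi^k\rangle$, $k\geq0$, are pairwise non-conjugate.

For $\eta\in\Aut(\A)$, let $s(\eta)$ be the supremum of $|d|/j$ over all $j\geq1$ and $d\in\Z$ such that $\eta^jY\simeq Y[d]$ for some $Y\neq0$. This number is finite. Indeed, let $\ell(Y)$ be the lowest degree of $H^*hom(X_0,Y)$. The objects $\eta^{\pm1}X_0$ are generated by $X_0$, so $|\ell(\eta Y)-\ell(Y)|$ is bounded independently of $Y$, and this bounds $|d|/j$.

The function $s$ is invariant under conjugation and inversion, and $s(\eta^k)=k\,s(\eta)$ for $k\geq0$. Since $s(\phi)>0$, the claim follows.
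\end{proof}

\appendix
\section{Centralizers in the completed group algebra}\label{sec:app}

\begin{lem}\label{lem:central}
Let $S\neq1$ be a closed normal subgroup of $U$. The only elements of $\Omega$ or of $\Omega\hat\otimes\Omega$ that are invariant under conjugation by $S$ are the scalars.
\end{lem}
\begin{proof}
Setting $\gamma_1=e^x$ and $\gamma_2=e^y$ identifies $\Omega$ with the completion of the graded algebra $T=\C\langle x,y\rangle$. The Lie algebra of $U$ becomes the completed free Lie algebra on $x$ and $y$. The lowest order terms of the elements of $\mathrm{Lie}(S)$ span a non-zero graded ideal $\mathfrak{s}$ of the free Lie algebra. Let $Z\subset T$ be the centralizer of $\mathfrak{s}$. It is graded, and it is stable under $[x,\cdot]$ and $[y,\cdot]$. We first show that $Z=\C$.

The centralizer of a non-zero homogeneous element $s$ of positive degree has dimension at most one in each degree $d$. To see this, let $0\neq a\in T_d$ commute with $s$. For large $N$, write $s^N=\sum u_iw_i$ with $u_i\in T_d$ and with the $w_i$ linearly independent. The $w_ia$ are then linearly independent, and the equation $as^N=\sum u_i(w_ia)$ shows that the $u_i$ span $\C a$. So $s$ determines the line $\C a$.

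Suppose that $0\neq a\in Z$ is homogeneous of degree $d>0$. Then $[x,a]$ and $[y,a]$ are linearly dependent, so $a$ commutes with a non-zero linear form $l$. Hence $a$ is a multiple of $l^d$. If $l'$ is a linear form independent of $l$, then $[l',a]$ is a non-zero homogeneous element of $Z$. By the same argument, it is a multiple of a power of a linear form. This is impossible, since it maps to zero in $\C[x,y]$. Thus $Z=\C$.

Now let $\xi\in\Omega\hat\otimes\Omega$ be invariant and not a scalar. Subtract its constant term, and let $\sum_i\xi_i$, with $\xi_i\in T_i\otimes T_{d-i}$ and $d>0$, be the lowest order term of what remains. This term commutes with $s\otimes1+1\otimes s$ for every homogeneous $s\in\mathfrak{s}$. Let $i$ be maximal with $\xi_i\neq0$. Comparing bidegrees gives $[s\otimes1,\xi_i]=0$, so $\xi_i\in Z\otimes T$ and $i=0$. The lowest order term is therefore $1\otimes a$ with $a\in Z$ of degree $d>0$, a contradiction. The claim for $\Omega$ follows by applying this to $\xi\otimes1$.
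\end{proof}

\end{document}
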